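\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\taum}{\tau_{\rm mix}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A general lower bound for the mixing time of systematic scans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A systematic scan samples from a spin system on $n$ sites by updating the sites one at a time in a fixed order. For updates at random sites, Hayes and Sinclair showed that order $n\log n$ updates are always necessary on graphs of bounded degree. For scans, such a bound has been known only for particular models and orders. We prove it for the symmetric (forward and backward) scan of every spin system on a graph of bounded degree, in every order and at every temperature, unless the spins are close to independent. The main tool is a bound on the speed of information that does not depend on the order. For the scan that only runs forward, we prove the same bound for the raster and checkerboard orders and for all orders on trees, and we show by an example with large spin sets that some condition on the order is necessary. For the ferromagnetic Ising model, we show that no fixed sequence of $o(n\log n)$ heat-bath updates mixes.
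\end{abstract}

\noindent{\em Short title:\/ Lower bounds for systematic scans}

\section{Introduction}

Markov chains that change one spin at a time are the standard way of sampling from spin systems. The best understood of them is the Glauber dynamics, where the site to be updated is chosen uniformly at random. It takes order $n\log n$ steps to visit all $n$ sites, which suggests that the chain cannot mix faster than that. Hayes and Sinclair \cite{HS} proved this for all spin systems on graphs of bounded degree, and Ding and Peres \cite{DP} proved it for the ferromagnetic Ising model on all graphs.

In practice the sites are often visited in a fixed order instead. Such a {\em systematic scan} reaches every site in $n$ steps, and if the spins are independent, then one sweep of heat-bath updates gives a perfect sample. The question is whether a scan can save the logarithmic factor also when the spins interact. It is known in a few cases that it cannot. Diaconis and Ram \cite{DR} treated the Metropolis scan on the hypercube, and Dyer, Goldberg and Jerrum \cite{DGJ} treated colorings of a path scanned from left to right.

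Much more is known about upper bounds. Following work of Blanca, Caputo, Sinclair and Vigoda \cite{BCSV}, Blanca and Zhang \cite{BZ} showed that $O(\log n)$ rounds of the symmetric scan suffice, in every order, for a large class of monotone systems. See Blanca and Rafid \cite{BR} for recent upper bounds for the one-way scan. Blanca and Zhang also proved a matching lower bound for one model and one order, the ferromagnetic Ising model with the even-odd order \cite[Lemma 4.1]{BZ}. They point out that the method, which comes from \cite{HS}, does not apply to orders in which disagreements can spread quickly, and they expect the bound to hold for a broader class of spin systems. In this paper we remove both restrictions.

Let $G=(V,E)$ be a graph with $n$ sites and all degrees at most $\Delta$, where $\Delta\geq2$. The spin $\sigma_v$ at $v$ takes values in a finite set $\Sigma_v$. A {\em spin system} is a probability measure
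\[\pi(\sigma)\propto\prod_C w_C(\sigma_C),\]
where $C$ runs over the cliques of $G$ and the $w_C$ are nonnegative functions. Hard constraints are thus allowed. Let $\Omega$ be the support of $\pi$, and let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ be the inner product and norm of the real space $L^2(\pi)$.

An {\em update} at $v$ is a transition matrix $K_v$ on $\Omega$ which changes only $\sigma_v$, with probabilities that depend only on the spins at $v$ and its neighbors, and which is reversible with respect to $\pi$ and has nonnegative eigenvalues. The main example is the heat-bath update, which draws $\sigma_v$ from its conditional law given the other spins. The Metropolis update with a uniform proposal from $\Sigma_v$ also qualifies, and so does the lazy version of any local reversible rule. Number the sites $1,\ldots,n$ in an arbitrary order. One {\em round} of the {\em one-way scan} and of the {\em symmetric scan} has transition matrix
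\[R=K_1K_2\cdots K_n\qquad\mbox{and}\qquad RR^*=K_1K_2\cdots K_nK_n\cdots K_2K_1\]
respectively. The symmetric scan is the chain studied in \cite{BZ}.

To exclude independent spins, define the {\em memory} of the site $v$ as
\[\rho_v:=\max\{\la f,K_vf\ra:\ f\mbox{ is a function of }\sigma_v,\ |f|\leq1,\ \E_\pi[f]=0\}.\]
For heat-bath updates, $\la f,K_vf\ra$ is the variance of the conditional expectation of $f$ given the other spins, so $\rho_v=0$ exactly when $\sigma_v$ is independent of the rest of the configuration. For the Ising and Potts models with couplings of either sign, the hard-core model and proper colorings, every non-isolated site has memory at least some $\rho>0$ that depends only on $\Delta$ and the parameters of the model. This is checked in the appendix. Our main result is the following.

\begin{theorem}\label{tsym}
There is a constant $c>0$, depending only on $\Delta$, such that the following holds. If at least $N\geq1$ sites have memory at least $\rho>0$, then for every order the symmetric scan satisfies
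\[\taum\geq\frac{c\log N}{\log(2/\rho)}.\]
\end{theorem}

The mixing time is counted in rounds. If $P$ is the transition matrix of a round, then
\[\taum:=\min\Big\{t:\max_{x\in\Omega}\|P^t(x,\cdot)-\pi\|_{TV}\leq\frac14\Big\},\]
where $\|\mu-\nu\|_{TV}=\max_A|\mu(A)-\nu(A)|$ and $\min\emptyset=\infty$.

In particular, the $O(\log n)$ bound of \cite{BZ} for the Ising model in the uniqueness regime is attained on every graph of bounded degree without isolated sites, and in every order. The dependence on $\rho$ is also of the right order for $\rho\leq1/2$. Indeed, take $n$ independent fair bits and an update that keeps the bit with probability $\rho$ and resamples it otherwise. Then $\rho_v=\rho$ and $\taum=O(1+\log n/\log(1/\rho))$.

The one-way scan is in general not reversible, and here the answer depends on the order. Call the order {\em consistent} on $B\subseteq V$ if there is a function $\ell:B\to\Z$ such that $\ell(w)=\ell(u)+1$ whenever $u,w\in B$ are neighbors and $u$ comes before $w$. This notion goes back to Young's work \cite{Young} on iterative methods for linear systems. The raster (lexicographic) order on a subset of $\Z^d$ is consistent, with $\ell$ the sum of the coordinates. So are the even-odd order on a bipartite graph and every order on a forest.

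\begin{theorem}\label{tone}
There is a constant $c>0$, depending only on $\Delta$, such that the following holds. Suppose that $N\geq1$ sites have memory at least $\rho>0$ and that the order is consistent on the ball of radius $D$ around each of them. Then the one-way scan satisfies
\[\taum\geq\frac{c\min(D,\log N)}{\log(2/\rho)}.\]
\end{theorem}

Besides the cases just listed, this gives order $\log n$ rounds for every order on a graph of logarithmic girth. The consistency assumption cannot be dropped from the statement.

\begin{theorem}\label{tex}
For every $n$ divisible by $3$, there is a spin system on $n/3$ disjoint triangles, with $O(n^2)$ possible spins per site, such that under heat-bath updates $n/3$ sites have memory at least $1/64$ and the one-way scan has $\taum\leq2$.
\end{theorem}

For monotone systems, on the other hand, no assumption on the order is needed. The updates need not even be organized in rounds, and there is no condition on the degrees.

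\begin{theorem}\label{tfkg}
Let $\pi$ be a probability measure on $\{0,1\}^V$ with $\pi(x\vee y)\pi(x\wedge y)\geq\pi(x)\pi(y)$ for all $x$ and $y$. Suppose that there are $m\geq1$ disjoint pairs of sites $\{u,v\}$ with $\Cov_\pi(\sigma_u,\sigma_v)\geq\rho>0$. If heat-bath updates at a fixed sequence of sites $w_1,\ldots,w_L$ bring every starting state within total variation distance $1/4$ of $\pi$, then
\[L\geq\frac{m\log m}{10\log(1/\rho)}.\]
\end{theorem}

For the ferromagnetic Ising model at a fixed temperature on a graph of bounded degree without isolated sites, this gives $L\geq cn\log n$ for every sequence of sites. One case is not decided by these theorems: the one-way scan in an inconsistent order, for a non-monotone system in which the number of possible spins stays bounded.

\section{Proof of the main results}

As in Wilson's method \cite{Wilson}, we add up many single-site functions that each retain a little of the initial state and apply Chebyshev's inequality. From Hayes and Sinclair \cite{HS} we take the idea of working in well separated balls with frozen boundaries, and of using spectral convexity inside each ball. They compare the frozen and the true dynamics by a coupling. In a general order, a disagreement between coupled chains can cross the whole graph in one sweep, so we make the comparison in $L^2(\pi)$ instead. The steps are as follows.
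\begin{enumerate}
\item Whatever the order, $t$ sweeps spread a local function only over a distance of order $t$, up to an exponentially small error in $L^2(\pi)$.
\item If the chain mixes quickly, then averages of local functions have small variance under $\pi$. Hence the overlap between the initial and the final configuration is typically small.
\item In a ball with frozen boundary, a site with positive memory forgets its initial spin at most exponentially fast.
\item By 1, the overlap is close to what the frozen balls predict. By 3, this contradicts 2 unless the number of rounds is of order $\log N$.
\end{enumerate}

Two properties of the updates follow directly from their locality. First, $K_u$ and $K_v$ commute unless $u$ and $v$ are neighbors, which we write $u\sim v$. Second, if $\phi$ does not depend on $\sigma_v$, then $K_v(\phi\psi)=\phi K_v\psi$ for all $\psi$, and in particular $K_v\phi=\phi$.

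Put $T_v:=I-K_v$. Both $K_v$ and $T_v$ are self-adjoint with spectrum in $[0,1]$. Define the seminorm $|\phi|_v:=\|T_v^{1/2}\phi\|$, so that
\[|\phi|_v^2=\la\phi,T_v\phi\ra=\frac12\sum_{x,y}\pi(x)K_v(x,y)(\phi(x)-\phi(y))^2.\]
By the spectral theorem,
\begin{equation}\label{ebasic}
\|T_v\phi\|\leq|\phi|_v\leq\|\phi\|,\qquad\|K_v\phi\|^2\leq\|\phi\|^2-|\phi|_v^2.
\end{equation}
Moreover,
\begin{equation}\label{ecomm}
|K_w\phi|_v\leq\begin{cases}|\phi|_v,&w\not\sim v,\\ |\phi|_v+|\phi|_w,&w\sim v.\end{cases}
\end{equation}
In the first case the contraction $K_w$ commutes with $T_v^{1/2}$. In the second we write $K_w\phi=\phi-T_w\phi$ and use (\ref{ebasic}). For projections, (\ref{ecomm}) is the step behind the proof of the detectability lemma by Anshu, Arad and Vidick \cite{AAV}.

Call a sequence of distinct sites a {\em sweep}. The first lemma is the bound on the speed of information. Its constants depend neither on the order nor on $\pi$.

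\begin{lemma}\label{lcone}
Let $f$ depend only on the spins in $A\subseteq V$, let $w_1,\ldots,w_L$ be a concatenation of at most $t$ sweeps, and let $r\geq1$ be an integer. Put $g=K_{w_L}\cdots K_{w_1}f$, and define $k$ in the same way but with all factors with $\dist(w_j,A)\geq r$ omitted. Then
\[\|g-k\|\leq2\Delta\,2^te^{-r/(32\Delta^2)}\|f\|.\]
\end{lemma}

\begin{proof}
Let $g_j$ and $k_j$ be the two functions after the first $j$ sites have been processed, so that $g_0=k_0=f$, and let $h_j=g_j-k_j$. Write $d_j=\dist(w_j,A)$, and let $s_j\in\{1,\ldots,t\}$ be the number of the sweep that contains step $j$. Put
\[a_j=2^{-s_j}|g_{j-1}|_{w_j},\qquad b_j=2^{-s_j}|h_{j-1}|_{w_j},\]
\[x_p=\sum_{j:d_j=p}a_j^2,\qquad y_p=\sum_{j:d_j\geq p}a_j^2,\qquad\beta=\sum_{j:d_j<r}b_j^2.\]
Note that $x_p$ and $y_p$ do not depend on $r$. By (\ref{ebasic}) and telescoping, $y_0\leq\|f\|^2/4$.

If $d_j<r$, then $h_j=K_{w_j}h_{j-1}$, so (\ref{ebasic}) gives
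\begin{equation}\label{ein}
4^{-s_j}(\|h_j\|^2-\|h_{j-1}\|^2)\leq-b_j^2.
\end{equation}
If $d_j\geq r$, then $h_j=h_{j-1}-T_{w_j}g_{j-1}$, so
\begin{align*}
\|h_j\|^2-\|h_{j-1}\|^2&=-2\la g_{j-1}-k_{j-1},T_{w_j}g_{j-1}\ra+\|T_{w_j}g_{j-1}\|^2\\
&\leq-|g_{j-1}|_{w_j}^2+2|g_{j-1}|_{w_j}|k_{j-1}|_{w_j}.
\end{align*}
In this case $w_j\notin A$, so $|f|_{w_j}=0$. Repeated use of (\ref{ecomm}) therefore bounds $|k_{j-1}|_{w_j}$ by the sum of $|k_{i-1}|_{w_i}$ over those $i<j$ for which $d_i<r$ and $w_i\sim w_j$. Also $|k_{i-1}|_{w_i}\leq2^{s_i}(a_i+b_i)$. Let $\kappa_{ji}=2^{s_i-s_j}$ if $i<j$, $w_i\sim w_j$ and $d_i<r\leq d_j$, and let $\kappa_{ji}=0$ otherwise. We have shown that for $d_j\geq r$,
\begin{equation}\label{eout}
4^{-s_j}(\|h_j\|^2-\|h_{j-1}\|^2)\leq-a_j^2+2a_j\sum_i\kappa_{ji}(a_i+b_i).
\end{equation}

If $\kappa_{ji}\neq0$, then $d_i=r-1$ and $d_j=r$. A sweep contains at most $\Delta$ neighbors of any given site, so all row and column sums of $[\kappa_{ji}]$ are at most $2\Delta$. Hence this matrix has operator norm at most $2\Delta$ on $\ell^2$. Now sum (\ref{ein}) and (\ref{eout}) over $j$. Since $h_0=0$ and $4^{-s_j}$ is nonincreasing, the left sides add up to at least $4^{-t}\|h_L\|^2$. Thus
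\[4^{-t}\|h_L\|^2+y_r+\beta\leq4\Delta\sqrt{x_r}\big(\sqrt{x_{r-1}}+\sqrt\beta\big)\leq x_{r-1}+\beta+8\Delta^2x_r.\]
Cancel $\beta$ and add $x_{r-1}$ to both sides to get
\begin{equation}\label{ehole}
4^{-t}\|h_L\|^2+y_{r-1}\leq8\Delta^2(x_{r-1}+x_r)=8\Delta^2(y_{r-1}-y_{r+1}).
\end{equation}

We finish with the hole-filling argument familiar from elliptic regularity. Since (\ref{ehole}) holds for every $r\geq1$, we have $y_{p+2}\leq(1-1/(8\Delta^2))y_p$ for every $p\geq0$. As $y_p$ is nonincreasing,
\[y_{r-1}\leq e^{-(r-2)/(16\Delta^2)}y_0\leq\frac12e^{-r/(16\Delta^2)}\|f\|^2.\]
By (\ref{ehole}) again, $\|h_L\|^2\leq8\Delta^24^ty_{r-1}$, and the lemma follows.
\end{proof}

Say that a product of updates $Q=K_{w_1}\cdots K_{w_L}$ {\em mixes} if $\|Q(x,\cdot)-\pi\|_{TV}\leq1/4$ for all $x\in\Omega$. The next two lemmas do not use the bound on the degrees. The first is a Poincar\'e inequality. Gaitonde and Mossel \cite{GM} also derive such inequalities from the mixing of a scan, and the estimate (\ref{egao}) below is a variant of Gao's union bound for projections \cite{Gao}.

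\begin{lemma}\label{lvar}
If $Q=K_{w_1}\cdots K_{w_L}$ mixes, then for every function $F$,
\[\Var_\pi(F)\leq16\sum_{j=1}^L|F|_{w_j}^2.\]
\end{lemma}

\begin{proof}
We may assume that $\E_\pi[F]=0$. For any $h$ and $v$ we have $K_v(F+h)-F=K_vh-T_vF$. Convexity of the square, applied to each coordinate in an orthonormal eigenbasis of $K_v$, gives
\[\|K_vh-T_vF\|^2\leq\la h,K_vh\ra+\la F,T_vF\ra\leq\|h\|^2+|F|_v^2.\]
By induction on the number of factors,
\begin{equation}\label{egao}
\|Q^4F-F\|^2\leq4\sum_{j=1}^L|F|_{w_j}^2.
\end{equation}
Any two rows of $Q$ are within total variation distance $1/2$. By submultiplicativity, the rows of $Q^4$ are within $1/16$ of each other, and hence of $\pi$. The operator $\phi\mapsto Q^4\phi-\E_\pi[\phi]$ therefore has norm at most $1/8$ on $L^\infty(\pi)$. It has norm at most $2$ on $L^1(\pi)$, so by interpolation its norm on $L^2(\pi)$ is at most $1/2$. Thus $\|Q^4F-F\|\geq\|F\|/2$, which together with (\ref{egao}) proves the lemma.
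\end{proof}

Our test statistic is an overlap. Let $v_1,\ldots,v_m$ be distinct sites, and let $f_i$ be a function of $\sigma_{v_i}$ with $|f_i|\leq1$ and $\E_\pi[f_i]=0$. Given a product of updates $Q$, let $X$ have law $\pi$, let $X'$ have conditional law $Q(X,\cdot)$, and put
\begin{equation}\label{eS}
S:=\frac1m\sum_{i=1}^mf_i(X)f_i(X').
\end{equation}

\begin{lemma}\label{lnull}
Suppose that $Q$ mixes and updates each $v_i$ at most $T$ times. Then for all $\theta_1,\ldots,\theta_m\in[-1,1]$,
\begin{equation}\label{elin}
\Var_\pi\Big(\frac1m\sum_i\theta_if_i\Big)\leq\frac{16T}m,
\end{equation}
and for all $\delta>0$,
\[\Pro(S>\delta/2)\leq\frac14+\frac{64T}{m\delta^2}.\]
\end{lemma}

\begin{proof}
The function $F=m^{-1}\sum_i\theta_if_i$ has $|F|_{v_i}\leq1/m$ for each $i$, and $|F|_w=0$ for all other sites $w$. So (\ref{elin}) follows from Lemma \ref{lvar}. Let $Y$ have law $\pi$ and be independent of $X$, and let $S'=m^{-1}\sum_if_i(X)f_i(Y)$. Conditioning on $Y$ and using (\ref{elin}) gives $\E[(S')^2]\leq16T/m$. Since $Q$ mixes, the laws of $(X,X')$ and $(X,Y)$ are within distance $1/4$. Hence $\Pro(S>\delta/2)\leq1/4+\Pro(S'>\delta/2)$, and Chebyshev's inequality completes the proof.
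\end{proof}

From now on $P$ is the transition matrix of one round. For $B\subseteq V$, let $P_B$ and $R_B$ be obtained from $P$ and $R$ by omitting all factors $K_w$ with $w\notin B$.

\begin{lemma}\label{lmem}
Let $v\in B\subseteq V$ and let $f$ be a function of $\sigma_v$ with $|f|\leq1$. Suppose that $P$ is the symmetric scan, or that $P$ is the one-way scan and the order is consistent on $B$. Put $\gamma=\E_\pi[fK_vf\,|\,\sigma_{V\setminus B}]$. Then $0\leq\gamma\leq1$, and for every integer $t\geq1$,
\[\E_\pi[fP_B^tf\,|\,\sigma_{V\setminus B}]\geq\gamma^{2t}.\]
\end{lemma}

\begin{proof}
Fix the spins outside $B$. In this proof, inner products and norms refer to the resulting conditional measure. The $K_w$ with $w\in B$ restrict to self-adjoint operators with spectrum in $[0,1]$, so $\gamma=\la f,K_vf\ra\in[0,1]$.

We will use two observations. Since $K_wf=f$ for $w\neq v$, an expression $\la f,K_{w_1}\cdots K_{w_L}f\ra$ does not change if we delete an initial or a final stretch of factors that does not contain $K_v$. Also, if $C$ is self-adjoint and positive semidefinite, then
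\begin{equation}\label{ejensen}
\la f,C^tf\ra\geq\la f,Cf\ra^t.
\end{equation}
This is Jensen's inequality for the spectral measure of $f$, completed to a probability measure by an atom of mass $1-\|f\|^2$ at $0$.

For the symmetric scan, $P_B=R_BR_B^*$ is positive semidefinite and
\[\la f,P_Bf\ra=\|R_B^*f\|^2\geq\la f,R_B^*f\ra^2=\la f,K_vf\ra^2=\gamma^2,\]
so the result follows from (\ref{ejensen}).

For the one-way scan, take $\ell$ as in the definition of consistency, with $\ell(v)=0$. Let $K_{\rm e}$ and $K_{\rm o}$ be the products of the $K_w$, $w\in B$, with $\ell(w)$ even and odd respectively. Sites of the same parity are not neighbors, so both products are self-adjoint and positive semidefinite. We claim that
\begin{equation}\label{eshear}
\la f,R_B^tf\ra=\la f,(K_{\rm e}K_{\rm o})^{t-1}K_{\rm e}f\ra.
\end{equation}
Give the pair $(w,s)\in B\times\Z$ the {\em level} $2s+\ell(w)$. Let $\mathcal I$ be the finite set of pairs that have $1\leq s\leq t$ or have level in $[2,2t]$. Form the product of the matrices $K_w$ over $(w,s)\in\mathcal I$ in two ways. In the first, sort the pairs by $s$, and for equal $s$ by the order of the scan. In the second, sort them by level, breaking ties arbitrarily. If $u\sim w$ and $u$ comes before $w$ in the scan, then in both arrangements $(u,s)$ precedes $(w,s')$ exactly when $s\leq s'$. So the two arrangements differ only in the relative positions of commuting factors, and the products are equal.

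The pairs $(v,s)$ in $\mathcal I$ are those with $1\leq s\leq t$, and their levels lie in $[2,2t]$. By the first observation, we may therefore delete all pairs with $s\notin[1,t]$ from the first product, which leaves the left side of (\ref{eshear}). We may also delete all pairs with level outside $[2,2t]$ from the second product, which leaves the right side. This proves (\ref{eshear}).

Since $K_{\rm o}^{1/2}f=f$, the right side of (\ref{eshear}) is $\la f,C^tf\ra$ with $C=K_{\rm o}^{1/2}K_{\rm e}K_{\rm o}^{1/2}$. By (\ref{ejensen}) it is at least $\la f,K_{\rm e}f\ra^t=\gamma^t\geq\gamma^{2t}$.
\end{proof}

Now let $r\geq1$ be an integer and assume that the sites $v_1,\ldots,v_m$ have pairwise distances greater than $2r$. Let $B_i=\{w:\dist(w,v_i)<r\}$, and let $\F$ be the $\sigma$-field generated by the spins outside $B_1\cup\cdots\cup B_m$. No clique meets two of the $B_i$, so under $\pi$ the configurations in these sets are conditionally independent given $\F$. Put
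\[k_i=P_{B_i}^tf_i,\qquad\mu_i=\E_\pi[f_ik_i\,|\,\F],\qquad\gamma_i=\E_\pi[f_iK_{v_i}f_i\,|\,\F].\]
The functions $k_i$ and $K_{v_i}f_i$ depend only on spins within distance $r$ of $v_i$, and hence on no spin in $B_j$ for $j\neq i$. So $\mu_i$ and $\gamma_i$ are unchanged if we condition on all spins outside $B_i$ instead. When Lemma \ref{lmem} applies to $B_i$, it therefore gives
\begin{equation}\label{emu}
\mu_i\geq\gamma_i^{2t}.
\end{equation}

\begin{lemma}\label{lconc}
Let $S$ be as in (\ref{eS}) with $Q=P^t$. Put $\bar\mu=m^{-1}\sum_i\mu_i$ and $\epsilon=2\Delta\,4^te^{-r/(32\Delta^2)}$. Then
\[\E[(S-\bar\mu(X))^2]\leq\frac4m+3\epsilon.\]
\end{lemma}

\begin{proof}
Let $i\neq j$. The updates in $B_i$ commute with those in $B_j$. Moreover $f_i$ does not depend on the spins in $B_j$, and $k_j$ does not depend on those in $B_i$. Hence
\[P_{B_i\cup B_j}^t(f_if_j)=P_{B_i}^tP_{B_j}^t(f_if_j)=P_{B_i}^t(f_ik_j)=k_ik_j.\]
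Since $P^t$ consists of at most $2t$ sweeps, Lemma \ref{lcone} with $A=\{v_i\}$ and with $A=\{v_i,v_j\}$ gives
\begin{equation}\label{eappr}
\|P^tf_i-k_i\|\leq\epsilon,\qquad\|P^t(f_if_j)-k_ik_j\|\leq\epsilon.
\end{equation}
Write $Z_i=f_i(X)f_i(X')-\mu_i(X)$. Then
\[\E[Z_iZ_j]=\la f_if_j,P^t(f_if_j)\ra-\la\mu_jf_i,P^tf_i\ra-\la\mu_if_j,P^tf_j\ra+\la\mu_i,\mu_j\ra.\]
All functions here are bounded by $1$ in absolute value. By (\ref{eappr}), the right side is within $3\epsilon$ of
\[\E_\pi[(f_ik_i-\mu_i)(f_jk_j-\mu_j)],\]
which is $0$ by conditional independence. Finally $\E[Z_i^2]\leq4$ and $S-\bar\mu(X)=m^{-1}\sum_iZ_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tsym} and \ref{tone}]
Let $t=\taum$, which we may assume is finite. Since some site has positive memory, $\Omega$ has at least two elements, and so $t\geq1$. Put
\[\lambda=\log(2/\rho),\qquad\delta=(\rho/2)^{2t},\qquad r=\big\lceil32\Delta^2(\log(96\Delta)+6t\lambda)\big\rceil.\]
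Since $\lambda\geq\log2$, this choice gives $12\epsilon\leq\delta^2/4$ and $r\leq C_1t\lambda$, where $C_1$ depends only on $\Delta$. In the case of Theorem \ref{tone} we are done if $D<r$, so we may then assume that $D\geq r$.

A ball of radius $2r$ has at most $\Delta^{2r+1}$ sites. Among the $N$ given sites we can therefore greedily choose $v_1,\ldots,v_m$ with pairwise distances greater than $2r$ and
\begin{equation}\label{em}
m\geq N\Delta^{-2r-1}.
\end{equation}
Choose $f_i$ as in the definition of memory, so that $\la f_i,K_{v_i}f_i\ra\geq\rho$. Let
\[\Phi=\frac1m\sum_if_iK_{v_i}f_i,\qquad\Gamma=\frac1m\sum_i\gamma_i=\E_\pi[\Phi\,|\,\F].\]
By (\ref{emu}) and convexity, $\bar\mu\geq\Gamma^{2t}$.

The function $\Phi$ depends on at most $(\Delta+1)m$ spins, and changing one of them changes $\Phi$ by at most $2/m$. Hence $\sum_w|\Phi|_w^2\leq2(\Delta+1)/m\leq3\Delta/m$. The product $P^t$ mixes and updates every site at most $2t$ times, so Lemma \ref{lvar} gives
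\[\Var_\pi(\Gamma)\leq\Var_\pi(\Phi)\leq\frac{96\Delta t}m.\]
Since $\E_\pi[\Gamma]\geq\rho$ and $\delta\leq\rho/2$, Chebyshev's inequality yields
\[\pi(\bar\mu<\delta)\leq\pi(\Gamma<\rho/2)\leq\frac{96\Delta t}{m\delta^2}.\]
By Lemma \ref{lconc},
\[\Pro(|S-\bar\mu(X)|\geq\delta/2)\leq\frac{16}{m\delta^2}+\frac{12\epsilon}{\delta^2}\leq\frac{16}{m\delta^2}+\frac14.\]
Combining the last two bounds with Lemma \ref{lnull} for $T=2t$, we get
\[\frac34-\frac{96\Delta t+16}{m\delta^2}\leq\Pro(S>\delta/2)\leq\frac14+\frac{128t}{m\delta^2}.\]
Thus $m\leq336\Delta t\delta^{-2}$, and by (\ref{em}),
\[\log N\leq(2r+1)\log\Delta+\log(336\Delta t)+4t\lambda\leq C_2t\lambda\]
with $C_2$ depending only on $\Delta$. Both theorems follow.
\end{proof}

For monotone systems, correlation inequalities take the place of Lemmas \ref{lcone} and \ref{lmem}. The variance comparison below is a device of Newman \cite{Newman}.

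\begin{proof}[Proof of Theorem \ref{tfkg}]
View $\pi$ as a spin system on the complete graph, and let $Q=K_{w_1}\cdots K_{w_L}$. By the FKG inequality \cite{FKG}, increasing functions on $\Omega$ have nonnegative covariance under $\pi$, and also under $\pi$ conditioned on one spin. The lattice condition also says that $\pi(\sigma_v=1\,|\,\sigma_{V\setminus v})$ is increasing. So each $K_v$ preserves increasing functions, and $X'$ can be realized as an increasing function of $X$ and of $L$ independent uniform random variables. By Harris' inequality for these variables and the FKG inequality for $X$, any two increasing functions of $(X,X')$ have nonnegative covariance.

Note that $\rho\leq1/4$. Each of the $2m$ paired sites must be updated at least once, since otherwise a start with the less likely spin at that site would end at distance at least $1/2$ from $\pi$. Hence $T:=2L/m\geq4$. At least half of the pairs receive at most $T$ updates each. Call these pairs $\{u_i,v_i\}$, $1\leq i\leq m'$. Let $f_i=\sigma_{v_i}-\E_\pi[\sigma_{v_i}]$, and define $S$ by (\ref{eS}) with $m'$ in place of $m$.

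Fix one of these pairs, $\{u,v\}=\{u_i,v_i\}$. The function $g_j=K_{w_j}\cdots K_{w_1}\sigma_v$ is increasing. Put $a_j(w)=\Cov_\pi(\sigma_w,g_j)\geq0$. By reversibility $a_L(v)=\E[f_i(X)f_i(X')]$, and $a_j(w)=a_{j-1}(w)$ unless $w_j=w$. Suppose that $w_j=v$. Condition on $\sigma_u$, apply the FKG inequality, and use that every function of $\sigma_u$ is affine. This gives
\begin{align*}
a_j(v)&=\Cov_\pi(K_v\sigma_v,g_{j-1})\geq\Cov_\pi\big(\E_\pi[K_v\sigma_v|\sigma_u],\E_\pi[g_{j-1}|\sigma_u]\big)\\
&=\frac{\Cov_\pi(\sigma_v,\sigma_u)}{\Var_\pi(\sigma_u)}\,a_{j-1}(u)\geq\rho\,a_{j-1}(u).
\end{align*}
In the same way, $a_j(u)\geq\rho\,a_{j-1}(v)$ if $w_j=u$. Since the spins are binary, $a_0(v)=\Var_\pi(\sigma_v)\geq\Cov_\pi(\sigma_u,\sigma_v)=a_0(u)\geq\rho$. So $\min(a_j(u),a_j(v))$ starts at $\rho$ or more, changes at most $T$ times, and each time retains at least a fraction $\rho$ of its value. Hence
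\[\E[S]\geq\delta:=\rho^{T+1}.\]

Next let $F=(m')^{-1}\sum_if_i$ and $H=F(X)+F(X')$. Since $|f_i|\leq1$, both $H+S$ and $H-S$ are increasing functions of $(X,X')$. Their covariance is $\Var(H)-\Var(S)$, so by (\ref{elin}),
\[\Var(S)\leq\Var(H)\leq4\Var_\pi(F)\leq\frac{64T}{m'}.\]
Chebyshev's inequality and Lemma \ref{lnull} now give
\[1-\frac{256T}{m'\delta^2}\leq\Pro(S>\delta/2)\leq\frac14+\frac{64T}{m'\delta^2}.\]
Thus $m\leq2m'\leq854T\rho^{-2T-2}$. Since $T\geq4$ and $\rho\leq1/4$, we have $854T\leq16^T\leq\rho^{-2T}$, so $m\leq\rho^{-5T}$. As $L=mT/2$, this is the stated bound.
\end{proof}

\section{Appendix}

We first construct the example of Theorem \ref{tex}, and then verify the hypotheses of the other theorems for the standard models. In the example, information can travel around a triangle along two routes, and for the one-way scan their contributions cancel.

\begin{proof}[Proof of Theorem \ref{tex}]
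Choose $d$ so that $q:=2^{d+1}\in[4n,8n)$. Call the $q$ elements of $\mathbb F_2^d\times\mathbb F_2$ {\em labels}, and define the symmetric $q\times q$ matrix
\[H((x,s),(y,s'))=(-1)^{x\cdot y+s+s'}.\]
Every row of $H$ sums to $0$. The entry of $H^2$ at $((x,s),(y,s'))$ is $(-1)^{s+s'}q$ if $x=y$ and $0$ otherwise.

The triangles are independent and identical, so we describe one of them, with sites $1,2,3$ scanned in this order. Site $i$ holds two labels $z_{ij}$, $j\neq i$. Site $1$ also holds a sign $\xi\in\{-1,1\}$. Thus there are at most $2q^2$ possible spins per site. Put
\[a=H(z_{13},z_{31}),\qquad b=H(z_{12},z_{21}),\qquad c=H(z_{23},z_{32}),\]
and give a configuration on the triangle the weight
\[W(\xi,a,b,c)=1+\frac{\xi c}8+\frac{ca+ab-bc}4\geq\frac18.\]
Under $\pi$, the four signs $(\xi,a,b,c)$ have law $W/16$. Given the signs, the three pairs $(z_{ij},z_{ji})$ are independent, and each is uniform among the pairs with the prescribed value of $H$. Under $W/16$, each of $\xi$, $c$, $(\xi,a)$ and $(\xi,b)$ is uniform, and
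\begin{equation}\label{esigns}
\E[\xi|c]=\frac c8,\quad\E[a|c]=\frac c4,\quad\E[b|\xi,a]=\frac a4,\quad\E[c|\xi,b]=\frac\xi8-\frac b4.
\end{equation}

Since the rows of $H$ are balanced, a heat-bath update can be made in two stages. In the first stage, signs are drawn from $W/16$. Site $1$ draws $(\xi,a,b)$ given $c$, site $2$ draws $(b,c)$ given $(\xi,a)$, and site $3$ draws $(a,c)$ given $(\xi,b)$. In the second stage, each of the two labels at the site is drawn independently and uniformly among the $q/2$ labels that produce the new sign. In particular, the conditional expectation of $\xi$ given the other sites is $c/8$, so site $1$ has memory at least $1/64$.

The signs form a Markov chain on their own. Suppose that initially $c=c_0$, and use (\ref{esigns}). After the update at $1$, the means of $\xi$ and $a$ are $c_0/8$ and $c_0/4$. After the update at $2$, the mean of $b$ is $c_0/16$. After the update at $3$, the mean of $c$ is $c_0/64-c_0/64=0$. So $c$ is then uniform, and from the next update on, the signs have exactly the law $W/16$.

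Now condition on the whole history of the signs. The pairs of labels then evolve independently. For $i<j$, two rounds redraw $z_{ij},z_{ji},z_{ij},z_{ji}$ in this order. Each new label is drawn from the previous one according to one of the transition matrices $(J\pm H)/q$, where $J$ is the all-ones matrix. The product of two such matrices is $J/q\pm H^2/q^2$, whose rows are at total variation distance $1/q$ from uniform. So the final $z_{ij}$ is within $1/q$ of uniform. The last draw then brings the pair within $1/q$ of its conditional law under $\pi$ given the final signs. There are $n$ pairs in all, so after two rounds the distance to $\pi$ is at most $n/q\leq1/4$.
\end{proof}

We turn to the standard models. For the Metropolis update, with the spins outside $v$ fixed, the matrix $\pi(x)K_v(x,y)$ is the sum of $\min(\pi(x),\pi(y))/|\Sigma_v|$ and a nonnegative diagonal matrix. Both are positive semidefinite, so $K_v$ has nonnegative eigenvalues.

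Any update $K_v$ is positive semidefinite and fixes the functions that do not depend on $\sigma_v$. Hence $\la f,K_vf\ra\geq\|\E_\pi[f|\sigma_{V\setminus v}]\|^2$. Taking for $f$ the centered indicator of $\{\sigma_v=s\}$, we get
\[\rho_v\geq\Var_\pi(p),\qquad\mbox{where }p=\pi(\sigma_v=s\,|\,\sigma_{V\setminus v}).\]
Let $u$ be a neighbor of $v$. For proper $q$-colorings, and for the hard-core model with $s$ the occupied state, $p=0$ whenever $\sigma_u=s$. So $\Var_\pi(p)\geq\pi(\sigma_u=s)\pi(\sigma_v=s)^2$. For colorings this bound is $q^{-3}$, and for the hard-core model with activity $\alpha$ it is at least $\alpha^3(1+\alpha)^{-3\Delta-3}$.

Consider next an Ising or $q$-state Potts model whose couplings have absolute values in $[1/M,M]$ and whose fields are bounded by $M$. Given all spins except $\sigma_u$, every value of $\sigma_u$ has probability bounded below, and switching $\sigma_u$ between $s$ and another value changes $p$ by an amount bounded below. Both bounds depend only on $\Delta$, $q$ and $M$, so the same is true of the resulting lower bound on $\Var_\pi(p)$.

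Finally, a ferromagnetic Ising model satisfies the lattice condition of Theorem \ref{tfkg}. By the FKG inequality, the covariance of two neighboring spins is at least their expected conditional covariance given all other spins, which is bounded below in terms of $\Delta$ and $M$. If there are no isolated sites, then a maximal matching supplies $m\geq n/(2\Delta)$ disjoint pairs of neighbors.

\end{document}
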